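# Weakly Holomorphic Subbundles Below the Energy Class

Claude

*Autonomous unpublished manuscript*

**Abstract.** Uhlenbeck and Yau showed that an orthogonal projection $\pi$ of a Hermitian holomorphic vector bundle comes from a coherent subsheaf if $(\mathrm{Id}-\pi)\circ D''\pi=0$ and $\nabla\pi\in L^2$. We determine how far the last hypothesis can be weakened in two scales of function spaces. On a projective manifold it suffices that $\nabla\pi$ lie in the Lorentz space $L^{2,3}$. The exponent $3$ is optimal in every dimension $n\ge2$. This gain is global: on a ball, no space $L^{2,q}$ with $q>2$ suffices. On an arbitrary complex manifold, one derivative can be replaced by a fraction of a derivative: the theorem holds in $W^{s,p}$ exactly when $sp\ge2$. The projective case is proved by approximating with rational functions and showing that their degrees stay bounded.

## 1. Introduction

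Fix a connected complex manifold $X$ of dimension $n$ and a holomorphic vector bundle $E\to X$ of rank $r$ with a smooth Hermitian metric $h$. Write $\nabla=D'+D''$ for the Chern connection of $\mathrm{End}\,E$. Away from its singularities, a coherent subsheaf of $\mathcal O(E)$ is a subbundle, and the orthogonal projection $\pi$ onto it satisfies

$$\pi=\pi^\star=\pi^2,\qquad(\mathrm{Id}-\pi)\circ D''\pi=0.\tag{1.1}$$

The derivatives of $\pi$ are locally square integrable. The converse is the regularity theorem behind the Kobayashi–Hitchin correspondence.

**Theorem (Uhlenbeck–Yau [UY86, UY89]; see also [Pop05]).** *Every solution $\pi\in W^{1,2}_{\rm loc}$ of (1.1) is, almost everywhere, the projection onto a coherent subsheaf of $\mathcal O(E)$ which is a subbundle outside an analytic set of codimension $\ge2$.*

This is often stated for compact Kähler manifolds, but it is local; see [LT06]. We ask whether finiteness of the energy $\int|\nabla\pi|^2$ has to be assumed.

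For $2\le q<\infty$, the Lorentz space $L^{2,q}$ consists of the functions $\phi$ with

$$\int_0^\infty\big(t^2\,\mathrm{vol}\{|\phi|>t\}\big)^{q/2}\,\frac{dt}{t}<\infty .$$

It equals $L^2$ for $q=2$ and grows strictly with $q$. Similarly, every bounded $W^{1,2}$ function lies in the fractional Sobolev spaces $W^{s,2/s}$, $0<s<1$, and the converse is false.

The system (1.1) has a distributional meaning when $\pi$ is locally in $W^{1,1}$ or in $W^{1/2,2}$. Definition 2.1 introduces *weakly holomorphic subbundles* without differentiating $\pi$, and all these distributional solutions satisfy it.

**Theorem 1.1.** *Let $\pi$ be a weakly holomorphic subbundle of $(E,h)$. Make one of the following assumptions.*

*(A) $X$ is projective, $\pi\in W^{1,1}$ and $\nabla\pi\in L^{2,3}$.*

*(B) $X$ is arbitrary and $\pi\in W^{s,p}_{\rm loc}$, where $0<s\le1$, $p<\infty$ and $sp\ge2$.*

*Then $\pi\in W^{1,2}_{\rm loc}$. Consequently there are a coherent subsheaf $\mathcal F\subset\mathcal O(E)$ and an analytic set $\Sigma$ of codimension $\ge2$ such that, after a change on a null set:*

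1) *$\pi$ is smooth on $X\setminus\Sigma$ and solves (1.1) there;*
2) *over $X\setminus\Sigma$, the image of $\pi$ is a holomorphic subbundle whose sheaf of sections is $\mathcal F$.*

We call $\pi$ *coherent* when 1) and 2) hold. None of the exponents can be improved.

**Theorem 1.2.** *In each of the following cases, the trivial bundle of rank $2$ has a solution $\pi\in W^{1,1}$ of (1.1) which is not coherent and has the stated regularity.*

1) *$X=(\mathbb P^1)^n$, $n\ge2$, and $\nabla\pi\in L^{2,q}$, for any given $q>3$.*
2) *$X$ is a ball in $\mathbb C^n$, $n\ge2$, and $\nabla\pi\in L^{2,q}$, for any given $q>2$.*
3) *$X=(\mathbb P^1)^n$, $n\ge1$, and $\pi\in W^{s,p}$ for all $0<s\le1\le p$ with $sp<2$.*

We do not know whether "projective" can be replaced by "compact Kähler" in (A). By part 2), a local argument cannot give this.

Popovici [Pop05] reproved the Uhlenbeck–Yau theorem by showing that $\mathrm{Im}\,\pi$ is meromorphic on almost every complex line and then applying Shiffman's theorem on separately meromorphic functions [Shi86]. The later versions known to us keep the $W^{1,2}$ hypothesis. They include [LT06], [Pop26], and the extensions to almost complex domains by Rivière–Tian [RT04] and Caniato [Can26]. Below $W^{1,2}$, regularity theorems under smallness assumptions are known for harmonic maps [Alm95, Mos03].

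Our task is to prove that the energy is finite, after which the Uhlenbeck–Yau theorem applies. In case (A), the restriction of $\nabla\pi$ to a typical line need not lie in $L^{2,3}$. We therefore work with functions that are only approximately rational on lines. The exponent $3$ arises from the following count. A rational function $g$ of degree $N$ takes a given value at $N$ points of a line. As the line moves, the $j$-th smallest value of $\log|dg|$ at these points fluctuates by $O(N^2)$. An energy of order $N$ is thus confined to $O(N^3)$ dyadic ranges of $|dg|$. A gradient in $L^{2,3}$ has energy only $o(N)$ in that many ranges.

Several tools are adapted from other settings. The interpolation argument in Lemma 3.2 follows the idea of the low-degree tests of coding theory, as in [PS94]. Comparing successive approximants and summing their logarithms into a weight is a device from the theory of rapid rational approximation of Gonchar [Gon74] and Sadullaev [Sad84]. Definition 2.1 is modelled on finely holomorphic functions [Fug81]. Case (B) uses Campanato's iteration and Calderón's maximal function.

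## 2. Preliminaries

For a function $\phi\ge0$ on a finite measure space, put

$$w_k(\phi)=e^{2k}\,\mathrm{meas}\{\phi>e^k\},\qquad k=0,1,2,\dots$$

Then $\phi\in L^{2,q}$ if and only if $(w_k)\in\ell^{q/2}$. For $\beta>2$, splitting into level sets gives

$$e^{2k}\int\min(1,e^{-k}\phi)^\beta\le Ce^{-(\beta-2)k}+C\sum_{j\le k}e^{-(\beta-2)(k-j)}w_j(\phi).\tag{2.1}$$

So the left side is in $\ell^{q/2}$ when $\phi\in L^{2,q}$. By interpolation, the Hardy–Littlewood maximal operator $\mathcal M$ is bounded on $L^{2,q}$.

**Definition 2.1.** A measurable field $\pi$ of orthogonal projections is a *weakly holomorphic subbundle* if the following holds in every holomorphic chart and frame, for every splitting $\mathbb C^r=A\oplus B$. Let $\zeta$ be a bounded, compactly supported function in $W^{1,t}$ for some $t>1$. Let $f$ be a bounded measurable $\mathrm{Hom}(A,B)$-valued function whose graph is $\mathrm{Im}\,\pi$ almost everywhere on $\{\zeta\ne0\}$. Then $\int f\,\partial\zeta/\partial\bar z_j=0$ for all $j$.

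**Lemma 2.2.** *A distributional solution of (1.1) in $W^{1,1}_{\rm loc}$ or $W^{1/2,2}_{\rm loc}$ is weakly holomorphic. Conversely, a weakly holomorphic $\pi\in W^{1,t}_{\rm loc}$, $t>1$, solves (1.1) almost everywhere.*

*Proof.* Let $P_1,P_2$ denote the components in $A,B$ of an endomorphism $P$ of $\mathbb C^r$. On $\{\zeta\neq0\}$ we have $\pi_2=f\pi_1$, and $\pi_1$ has the bounded right inverse $\binom1f$. Hence

$$\Xi(P)=P_1^*(P_1P_1^*)^{-1},\qquad\Gamma(P)=P_2\,\Xi(P)$$

are smooth near the closure of the set of values taken there by $\pi$. Cut them off to smooth compactly supported functions. The identity $\Gamma(P)-f=(P_2-fP_1)\Xi(P)$ shows that, on $\{\zeta\neq0\}$,

$$\Gamma(\pi)=f,\qquad d\Gamma(\pi)\dot P=(-\Gamma(\pi),1)\,(\mathrm{Id}-\pi)\,\dot P\;\Xi(\pi).\tag{2.2}$$

Since $\nabla\zeta=0$ almost everywhere on $\{\zeta=0\}$, the chain rule gives

$$-\int f\,\frac{\partial\zeta}{\partial\bar z_j}=\int\zeta\,(-\Gamma(\pi),1)(\mathrm{Id}-\pi)\frac{\partial\pi}{\partial\bar z_j}\,\Xi(\pi)=0 .$$

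For $\pi\in W^{1/2,2}$, the second integral is the pairing of $W^{-1/2,2}$ with the algebra $W^{1/2,2}\cap L^\infty$, which contains $\zeta$. The chain rule follows by mollifying $\pi$: the derivatives $\nabla\pi_\varepsilon$ converge strongly in $W^{-1/2,2}$, and $\zeta\,d\Gamma(\pi_\varepsilon)$ converges weakly in $W^{1/2,2}$. Mollifying test functions extends (1.1) to compactly supported test functions in this algebra.

For the converse, fix an idempotent $P$ and take $A=\mathrm{Im}\,P$, $B=\ker P$. Use $\zeta=\varphi\,\chi(\pi)$, where $\varphi$ is a test function and $\chi$ is a cutoff near $P$. We find that $f=\Gamma(\pi)$ satisfies $\bar\partial f=0$ almost everywhere on the set where $\pi$ is near $P$. Differentiating $(-f,1)\pi=0$ on that set gives (1.1). $\square$

A $W^{1,1}$ map into a projective manifold is called weakly holomorphic if its differential is complex linear almost everywhere.

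**Convention.** Projective spaces, their lines and the space of lines carry their unitarily invariant probability measures, and $\mathbb E$ denotes expectation. Points are represented by unit vectors. The chordal distance on $\mathbb P^1$ is $\sigma(x,y)=|x\wedge y|$, so a disc of radius $\rho$ has measure $\rho^2$. A rational function of degree $N$ is written $[S]$, where $S$ is a pair of coprime forms of degree $N$ with $\sup|S|=1$. The restriction of $f$ to a line $\ell$ is $f_\ell$.

We use the Remez inequality of Brudnyi and Ganzburg [BG73]. If $P\ne0$ is a polynomial of degree $\le N$ on a convex body with its uniform probability measure, and $N\ge1$, then

$$\mathrm{Prob}\{|P|\le t^N\sup|P|\}\le Ct,\qquad\text{hence}\qquad\mathbb E\log\frac{\sup|P|}{|P|}\le CN.\tag{2.3}$$

Here $C$ depends only on the dimension. Taking a suitable real component gives (2.3) for vector-valued polynomials. Taking the unit ball gives it for forms on $\mathbb P^n$.

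For $y\in\mathbb P^1$ let $\omega_y(z)=(1+\bar yz)/(z-y)$, with $\omega_\infty(z)=z$. This is an isometry of $\mathbb P^1$ sending $y$ to $\infty$, and $\int|\omega_y|$ is a finite constant.

Let $f:\mathbb P^1\to\mathbb P^1$ be weakly holomorphic, and put $|df|=|f'|(1+|z|^2)/(1+|f|^2)$. We write $f^{-1}(c)$ for the set of preimages of $c$ at which $f$ has a nonzero, complex linear approximate differential. The area formula [Fed69, 3.1.8 and 3.2.5] reads

$$\int\sum_{y\in f^{-1}(c)}\theta(y)\,dc=\int\theta\,|df|^2\qquad(\theta\ge0).\tag{2.4}$$

We call $\log|df(y)|$ the *level* of $y$. The next lemma expands $f$ in a series of Wolff–Denjoy type.

**Lemma 2.3.** *For almost every $c$ there is an $L^1$-convergent expansion*

$$\omega_c\circ f=\mathrm{const}+\sum_{y\in f^{-1}(c)}a_y\,\omega_y,\qquad|a_y|=|df(y)|^{-1}.$$

*Proof.* For almost every $c$, Fubini's theorem gives $\omega_c\circ f\in L^1$, and (2.4) gives $\sum|df(y)|^{-1}<\infty$.

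Let $\lambda$ be Lebesgue measure on $\mathbb C$, normalized so that the unit disc has mass $1$. For $\varphi\in C_c^\infty(\mathbb C)$, the function $\Phi(\xi)=\int\varphi(c)(\xi-c)^{-1}d\lambda(c)$ is smooth on $\mathbb P^1$, and $\partial_{\bar\xi}\Phi=\varphi$. Hence $\partial_{\bar z}\Phi(f)=\varphi(f)\overline{f'}$. Test this against $\chi\in C_c^\infty(\mathbb C)$ and apply the area formula. As $\varphi$ is arbitrary, for almost every $c$ we get

$$-\int\frac{\partial_{\bar z}\chi}{f-c}\,d\lambda=\sum_{y\in f^{-1}(c)}\frac{\chi(y)}{f'(y)}.$$

Let $\chi$ run through a countable dense family in each of the two standard charts. With $a_y=(1+|c|^2)/((1+|y|^2)f'(y))$, it follows that $\omega_c\circ f-\sum a_y\omega_y$ is holomorphic on $\mathbb P^1$, hence constant. $\square$

## 3. Proof of Theorem 1.1 in case (A)

The proof rests on the following statement.

**Proposition 3.1.** *A weakly holomorphic map $f:\mathbb P^n\to\mathbb P^1$ with $df\in L^{2,3}$ equals a rational function almost everywhere.*

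The first step deduces case (A) from it. The remaining steps prove it.

• **First step:** *reduction to Proposition 3.1*

We begin with an averaging principle. Let $0\le\phi\in L^{2,3}(dV)$. Let $\rho$ be a random function with $0\le\rho\le C$ and $\mathrm{Prob}\{\rho(x)\le t\}\le Ct^\alpha$ for all $x$, where $\alpha>0$. If $\theta\ge0$ and $\beta:=\theta+2\alpha/3>2$, then

$$\phi/\rho\in L^{2,3}(\rho^\theta dV)\quad\text{almost surely.}\tag{3.1}$$

Indeed, by Minkowski's inequality, the $L^{3/2}$ norm of the random variable $e^{2k}\int_{\{\phi/\rho>e^k\}}\rho^\theta dV$ is at most a constant times the left side of (2.1). It remains to raise to the power $3/2$ and sum over $k$.

*Maps $u:\mathbb P^n\to\mathbb P^m$.* Suppose that $u$ is weakly holomorphic and $du\in L^{2,3}$. In random unitary coordinates, put $f_i=[u_0:u_i]$ and $\rho=|(u_0,u_i)|$. Then $|df_i|\le C|du|/\rho$, and (3.1) applies with $\alpha=4$, $\theta=0$.

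On almost every real coordinate segment $u$ is absolutely continuous. The image of such a segment has finite length, so it almost surely misses $\{u_0=u_i=0\}$. Thus, almost surely, each $f_i$ is in $W^{1,1}$ and satisfies the hypotheses of Proposition 3.1, and $u_0\neq0$ almost everywhere. Hence $u$ is rational.

*The general case.* The rank of $\pi$ is an integer-valued $W^{1,1}$ function, so it is constant. The corresponding Grassmann bundle of $E$ is a projective manifold. By Lemma 2.2 and (2.2), $\mathrm{Im}\,\pi$ defines a weakly holomorphic map $u:X\to\mathbb P^m$, and $1+|du|$ is comparable to $1+|\nabla\pi|$.

Embed $X$ in a projective space. Choose a linear projection $\Psi:X\to\mathbb P^n$ at random, its matrix being uniform in a small closed ball of matrices whose kernels miss $X$. It is a finite map, of degree $d$ say. Up to bounded factors, $\rho(x)=|\det d\Psi(x)|$ is the modulus of the determinant of this matrix on the tangent space to the cone over $X$. That determinant is a polynomial of degree $n+1$ in the matrix, and its supremum is bounded below uniformly in $x$. By (2.3), we may apply (3.1) with $\alpha=1/(n+1)$, $\theta=2$. Fix $\Psi$ such that $|du|/\rho\in L^{2,3}(\rho^2dV)$.

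Off the branch locus, define

$$\tilde u(z)=\prod_{\Psi(x)=z}u(x)\in\mathbb P(\mathrm{Sym}^d\,\mathbb C^{m+1}).$$

We have $|d\tilde u|(z)\le C\max_{\Psi(x)=z}|du|(x)/\rho(x)$, and the real Jacobian of $\Psi$ is $\rho^2$. Hence $d\tilde u\in L^{2,3}$. Almost every real segment misses the branch locus, so $\tilde u$ is weakly holomorphic on all of $\mathbb P^n$. It is therefore rational.

Consider the pairs $(x,y)$ such that $\tilde u$ is holomorphic at $\Psi(x)$ and $y$ is a linear factor of $\tilde u(\Psi(x))$. They form a quasi-projective variety of dimension $n$ in $X\times\mathbb P^m$, which has finite volume. Off a hypersurface of $X$, it is locally a finite union of holomorphic graphs. At almost every point, $u$ and $du$ agree with one of these branches and its differential. So $du\in L^2$, and the Uhlenbeck–Yau theorem gives case (A).

• **Second step:** *from approximation on lines to approximation on $\mathbb P^n$*

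**Lemma 3.2.** *There is $C_0=C_0(n)$ with the following property. Let $f:\mathbb P^n\to\mathbb P^1$ be Borel, $T\ge C_0$, $1\le m\le\sqrt T$ and $\delta\ge1/T$. Suppose that a uniform random line $\ell$ carries a random rational function $R$ and that, for $x$ then drawn uniformly from $\ell$,*

$$\mathrm{Prob}\{\deg R>m\ \text{ or }\ \sigma(f(x),R(x))>e^{-T}\}\le\delta .$$

*Then there is a rational function $g$ on $\mathbb P^n$, of degree $\le C_0m$, such that $\sigma(f,g)\le e^{-T/2}$ outside a set of measure $C_0\delta$.*

*Proof.* We may assume that $\deg R\le m$ always. Fix $\eta>0$ with $(1+4\eta)^n<2$, and put $d=\lceil(m+n+1)/\eta\rceil$ and $L=\lfloor(1+4\eta)d\rfloor$. Draw independent hyperplanes $H_1,\dots,H_L,H'_1,\dots,H'_n$, and write $H_I=\bigcap_{i\in I}H_i$.

Since $2\binom{d+n}{n}>\binom Ln$, there is a pair $S$ of forms of degree $d$, with $\sup|S|=1$, such that

$$\Delta(x):=|S(x)\wedge f(x)|$$

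vanishes at all the points $H_I$ with $|I|=n$. Choose $S$ as a measurable function of $H_1,\dots,H_L$.

For $0\le j\le n$, let $I$ be a uniform random set of $n-j$ indices and put $x_j=H'_1\cap\dots\cap H'_j\cap H_I$. Let $\varepsilon_j=T^{jC_1m}e^{-T}$, with $C_1=C_1(n)$ large, and $p_j=\mathrm{Prob}\{\Delta(x_j)>\varepsilon_j\}$. Then $p_0=0$. We claim that

$$p_j\le C(p_{j-1}+\delta).$$

The line $\ell=H'_1\cap\dots\cap H'_{j-1}\cap H_I$ is uniformly distributed. Given $\ell$ and $I$, the points $x_j$ and $y_i=\ell\cap H_i$, $i\notin I$, are independent and uniform on $\ell$. Jointly with $S$, a randomly selected $y_i$ has the law of $x_{j-1}$. Given $\ell$, draw $R=[S']$ independently of everything else.

By Markov's inequality and (2.3), the following hold outside an event of probability $C(p_{j-1}+\delta)$:

- for all but $\eta d$ indices $i$, we have $\Delta(y_i)\le\varepsilon_{j-1}$ and $\sigma(f,R)(y_i)\le e^{-T}$;
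- the points $y_i$ are at mutual distances $\ge1/T$;
- $\sigma(f,R)(x_j)\le e^{-T}$ and $|S'(x_j)|\ge T^{-m}$.

The binary form $S\wedge S'$ has degree $\le d+m$, and its modulus is $\le2\varepsilon_{j-1}$ at more than $d+m$ of the $y_i$. Lagrange interpolation gives $\sup_\ell|S\wedge S'|\le T^{Cm}\varepsilon_{j-1}$. Therefore

$$\Delta(x_j)\le\frac{|S\wedge S'|}{|S'|}(x_j)+e^{-T}\le\varepsilon_j ,$$

which proves the claim.

Thus $p_n\le C\delta$. The point $x_n$ is uniform and independent of $S$. So for some $S$ we have $\Delta\le\varepsilon_n$ outside a set of measure $C\delta$. By (2.3), $|S|\ge T^{-d}$ outside a set of measure $C/T$. Since $m\le\sqrt T$, the function $g=[S]$ has the required property. $\square$

From now on $f$ is as in Proposition 3.1, and constants may depend on $f$. On the space of pairs $(\ell,x)$ with $x\in\ell$, let $\phi(\ell,x)$ be the maximal function of $|df|$ along $\ell$. Then $\phi\in L^{2,3}$, that is,

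$$w_k:=w_k(\phi)\in\ell^{3/2}.$$

For almost every $\ell$, the map $f_\ell$ is weakly holomorphic and $|df_\ell|\le\phi$.

Draw $(\ell,c)$ at random and keep only the terms of level $\le3T$ in the expansion of $\omega_c\circ f_\ell$. Composing with $\omega_c^{-1}$ gives a rational function $R$. By (2.4) and Hölder's inequality,

$$\mathbb E\deg R\le\int\min(\phi,e^{3T})^2\le CT^{1/3},\qquad\mathbb E\int_\ell\sigma(f,R)\le C\int_{\{\phi>e^{3T}\}}\phi\le Ce^{-3T}.$$

Markov's inequality and Lemma 3.2, applied with $2T$, give the following.

**Corollary 3.3.** *For every $\delta>0$ and all large $T$, there is a rational function of degree $\le C_\delta T^{1/3}$ which is within $e^{-T}$ of $f$ outside a set of measure $\delta$.*

Let $N(T)$ be the least degree of a rational function which is within $e^{-T}$ of $f$ on a set of measure $\ge3/4$. This is nondecreasing in $T$. Put

$$M(T)=1+\sum_{j\ge0}2^{-j}N(2^jT).$$

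For large $T$ we have $N(T)\le M(T)\le CT^{1/3}$. We shall prove that $N$ is bounded.

• **Third step:** *a weight that locates the error*

Let $T$ be large, $M=M(T)$ and $T_j=2^jT$. Let $g_j=[S_j]$ realize $N(T_j)$, and write $g=g_0$. On a set of measure $\ge1/2$ we have $|S_j\wedge S_{j+1}|\le2e^{-T_j}$. By (2.3), $|S_j\wedge S_{j+1}|\le e^{-3T_j/4}$ everywhere. Hence

$$\sigma(g_j,g_{j+1})\le e^{-T_j/2}\quad\text{where }|S_j|\ge e^{-T_j/12}\text{ and }|S_{j+1}|\ge e^{-T_{j+1}/12}.\tag{3.2}$$

Again by (2.3), the set $\{|S_j|<e^{-T_j/12}\}$ has measure at most $C\exp(-T_j^{2/3}/C)$.

The same argument compares $g_j$ with the function of Corollary 3.3 at accuracy $e^{-T_j}$, for any fixed $\delta\le1/4$. It shows that $g_j\to f$ in measure. Consequently $\sigma(f,g)\le\sum_j\sigma(g_j,g_{j+1})$ almost everywhere.

Define

$$\psi=\sum_{2^j\le T}2^{-j}\log|S_j|\le0 .$$

By (2.3), $\int|\psi|\le CM$. Where $\psi\ge-T/12$, we have $|S_j|\ge e^{-T_j/12}$ for all $j$ with $2^j\le T$. For the other $j$ we have $T_j>T^2$, and their exceptional sets have total measure $\le e^{-T}$. Summing (3.2) gives

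$$\int_{\{\psi\ge-T/12\}}\sigma(f,g)\le3e^{-T/2}.\tag{3.3}$$

Call a line $\ell$ *good* if

$$\int_\ell|\psi|\le\tfrac12\sqrt T\qquad\text{and}\qquad\int_{\ell\cap\{\psi\ge-T/12\}}\sigma(f,g)\le e^{-T/4}.$$

As $T\to\infty$, a line is good with probability $1-o(1)$. Also, $\sigma(f,g)\le e^{-T/4}$ on a set of measure $1-o(1)$.

Let $Y_\ell$ be the set of zeros on $\ell$ of the components of the $S_j$ with $2^j\le T$, ignoring components that vanish identically. Counted with multiplicity, it has at most $CT^{2/3}\le T$ points. The modulus of each component is a constant times a product of distances to these points. This gives:

**(3.4)** *If $x\in\ell$ is at distance $\ge\rho$ from $Y_\ell$, then on the disc of centre $x$ and radius $\rho/T^2$ the function $\psi$ varies by at most $1$, and $|g|$ varies by at most a factor $2$.*

• **Fourth step:** *counting preimages*

This is where the exponent $3$ is decisive.

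**Lemma 3.4.** *Let $g$ be a rational function of degree $N\ge1$ on $\mathbb P^n$. For random $(\ell,c)$, let $G_1\le\dots\le G_N$ be the levels of the points of $g_\ell^{-1}(c)$. There are numbers $t_1,\dots,t_N$ such that $\mathbb E|G_j-t_j|\le C(n)N^2$ for all $j$.*

*Proof.* Draw $(a,b)$ uniformly from the unit ball of $\mathbb C^{2n+2}$, and $(c_0,c_1)$ independently from that of $\mathbb C^2$. Take $\ell=\{[a+zb]\}$ and $c=c_1/c_0$. Write $g=P/Q$, and set $p(z)=P(a+zb)$ and $q(z)=Q(a+zb)$.

Almost surely $p$ and $q$ are coprime and $c_0p-c_1q$ has $N$ simple roots $z_i$. The resultant in $z$ of $c_0p-c_1q$ and $\xi c_0q-c_0p'+c_1q'$ has the form

$$\sum_{k=0}^Ne_k\xi^k=e_N\prod_i\big(\xi-(p/q)'(z_i)\big).$$

Each $e_k$ is a polynomial in $(a,b,c_0,c_1)$ of degree $\le2N(N+1)$, and $e_0,e_N\not\equiv0$.

Put $\mu_k=\log|e_k|$ and $\lambda_k=\sup\mu_k$. Denote least concave majorants by a hat, so that

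$$\hat\mu_j=\inf_t\max_k\big(\mu_k+(k-j)t\big).$$

The number $\hat\lambda_j$ is a convex combination of at most two finite $\lambda_k$, whose indices average to $j$. The same combination of the $\mu_k$ is at most $\hat\mu_j$, and $\hat\mu_j\le\hat\lambda_j$. So (2.3) gives $\mathbb E|\hat\mu_j-\hat\lambda_j|\le CN^2$.

Let $\gamma_1\le\dots\le\gamma_N$ be the numbers $\log|(p/q)'(z_i)|$. The Mahler measure of a polynomial of degree $N$ and its largest coefficient differ by a factor of at most $2^N$. Applied after the substitution $\xi\mapsto e^t\xi$, this gives

$$\Big|\mu_N+\sum_i\max(t,\gamma_i)-\max_k(\mu_k+kt)\Big|\le N\qquad(t\in\mathbb R).$$

Subtract $jt$ and take infima to get $|\mu_N+\gamma_{j+1}+\dots+\gamma_N-\hat\mu_j|\le N$. With $t_j=\hat\lambda_{j-1}-\hat\lambda_j$, it follows that $\mathbb E|\gamma_j-t_j|\le CN^2$.

Finally, the level of $z_i$ differs from $\log|(p/q)'(z_i)|$ by

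$$\log\frac{|a+z_ib|^2}{|a\wedge b|\,(1+|c|^2)}.$$

We have $|a\wedge b|\le|a+z_ib|\le1+|z_i|$. The law of $(a,b)$ is invariant under $U(2)$, so the expected counting measure of the $z_i$ is $N$ times the invariant measure. The absolute values of these corrections therefore have expected sum $\le CN$. Sorting is $1$-Lipschitz for the supremum norm, and the lemma follows. $\square$

Put $\tau=T/100$. For random $(\ell,c)$ let

$$Z=g_\ell^{-1}(c)\cap\{\psi>-\tau\}$$

if $\ell$ is good, and let $Z=\emptyset$ otherwise.

**Lemma 3.5.** *For every $A\ge1$ there is $C_A$ such that $\mathbb E|Z|\le M/A+C_A$ for all large $T$.*

*Proof.* We may assume that $g$ is not constant. Let $\ell$ be good. On $\{\psi>-\tau\}$ we have $|S_0|\ge e^{-\tau}$, so Cauchy's inequality gives $|dg_\ell|\le CM/|S_0|\le e^{2\tau}$. The part of this set within distance $e^{-3\tau}$ of $Y_\ell$ thus contributes at most $Te^{-2\tau}\le1$ to $\int|dg_\ell|^2$.

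Let $x$ be any other point of $\ell\cap\{\psi>-\tau\}$, and let $B$ be the disc about $x$ of radius $\rho=e^{-4\tau}$. By (3.4), $B\subset\{\psi\ge-T/12\}$, and one of $g$, $1/g$ is bounded by $2$ on $B$. Cauchy's inequality for $g$ and Poincaré's inequality for $f$ give

$$\rho\,|dg_\ell(x)|\le\frac{C}{|B|^2}\iint_{B\times B}\sigma(g(y),g(y'))\le C\rho\,\phi(\ell,x)+C\rho^{-2}e^{-T/4}.$$

Hence $|dg_\ell(x)|\le C(\phi(\ell,x)+1)$.

Let $I$ be a finite set of integers. By (2.4), for a fixed $k_0$ and every $\varepsilon>0$,

$$\mathbb E\,\#\{y\in Z:\lfloor\text{level of }y\rfloor\in I\}\le C+C\sum_{k\in I,\ k\ge k_0}w_{k-k_0}\le\varepsilon|I|^{1/3}+C_\varepsilon .$$

The last inequality is Hölder's inequality applied to a tail of $(w_k)\in\ell^{3/2}$.

For $K\ge1$, let $I$ consist of the integers within $KM^2+1$ of one of the $t_j$ of Lemma 3.4. Since $\deg g\le M$, we have $|I|\le5KM^3$. By Markov's inequality, the expected number of $j$ with $|G_j-t_j|>KM^2$ is at most $CM/K$. Altogether

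$$\mathbb E|Z|\le CM/K+\varepsilon(5K)^{1/3}M+C_\varepsilon .$$

Choose first $K$ large, then $\varepsilon$ small. $\square$

• **Fifth step:** *lowering the degree*

**Lemma 3.6.** *There is a constant $C$ such that, for every $A\ge1$, some $C_A$ and all large $T$,*

$$N\Big(\frac{T}{600A}\Big)\le\frac CA\,M(T)+C_A .$$

*Proof.* Let $\ell$ be good, and put $k=\lceil M/A\rceil+1$. We first find a binary form $V$ of degree $k$ on $\ell$ with

$$\sup|V|\ge1,\qquad\int_{\ell\cap\{\psi\le-\tau\}}|V|^2<e^{3\sqrt T-2\tau/A}.\tag{3.5}$$

We have $\psi\ge-\sqrt T$ on half of $\ell$, hence at some point at distance $\ge1/T$ from $Y_\ell$. Rotate this point to $z=0$. By (3.4), $\psi\ge-\sqrt T-1$ for $|z|\le T^{-3}$. Let $\chi$ be a standard cutoff supported in this disc and equal to $1$ on the disc of half the radius. The function

$$\varphi=\frac2A\psi+\frac MA\log(1+|z|^2)+2\log|z|$$

is subharmonic on $\mathbb C$. Hörmander's theorem [Hör90, Theorem 4.4.2] gives $v$ with $\bar\partial v=\bar\partial\chi$ and

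$$\int|v|^2e^{-\varphi}(1+|z|^2)^{-2}d\lambda\le\int|\bar\partial\chi|^2e^{-\varphi}d\lambda\le CT^6e^{2\sqrt T}.$$

Then $V=\chi-v$ is entire, $V(0)=1$, and

$$\int|V|^2e^{-2\psi/A}(1+|z|^2)^{-k-2}\,d\lambda<e^{3\sqrt T}.$$

As $\psi\le0$, $V$ is a polynomial of degree $\le k$, and (3.5) follows. Choosing $V$ from a countable dense set makes it measurable in $\ell$.

If $g$ is constant, put $R=g_\ell$. Otherwise draw $c$ and expand $\omega_c\circ g_\ell$ as in Lemma 2.3. Almost surely $V$ has no zero in $g_\ell^{-1}(c)$. Define $R$ by

$$\omega_c\circ R(x)=\omega_c\circ g_\ell(x)-\sum_{y\in g_\ell^{-1}(c)\setminus Z}a_y\,\omega_y(x)\,\frac{V(y)\langle x,y\rangle^k}{V(x)} .$$

The last fraction is a rational function of $x$ equal to $1$ at $y$, so the pole at $y$ cancels. The remaining poles come from $Z$ and from the zeros of $V$. Thus

$$\deg R\le|Z|+k .$$

By (2.4), the Cauchy–Schwarz inequality and (3.5),

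$$\mathbb E_c\int_\ell|V|\,\sigma(g,R)\le C\int_{\ell\cap\{\psi\le-\tau\}}|V|\,|dg_\ell|\le C\sqrt M\,e^{2\sqrt T-\tau/A}.$$

Since $k\le CT^{1/3}$, (2.3) gives $|V|\ge e^{-\sqrt T}$ on a subset of $\ell$ of measure $1-o(1)$.

On lines that are not good, take $R$ constant. For $A$ fixed and $T\to\infty$, these estimates and (3.3) show that

$$\sigma(f(x),R(x))\le e^{-\tau/(3A)}$$

with probability $1-o(1)$.

Let $\delta=1/(4C_0)$. By Lemma 3.5 and Markov's inequality, $\deg R\le CM/A+C_A$ outside an event of probability $\delta/2$, where $C$ does not depend on $A$. This bound is $O(T^{1/3})$. So Lemma 3.2 applies with $\tau/(3A)$ in place of $T$, and it gives the assertion. $\square$

• **Sixth step:** *the degrees are bounded*

For $L\ge1$ put

$$\Phi_L=\sup_{T>0}\frac{N(T)}{1+\sqrt{T/L}} .$$

This is finite because $N(T)=O(T^{1/3})$. From the definition of $M$,

$$M(600AT)\le1+C\sqrt A\,\Phi_L\big(1+\sqrt{T/L}\big).$$

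Use Lemma 3.6 for large $T$, and the monotonicity of $N$ for the remaining $T$. We obtain

$$\Phi_L\le CA^{-1/2}\Phi_L+C_A,$$

with constants independent of $L$. Fix $A$ so that $CA^{-1/2}\le1/2$, and let $L\to\infty$. Then $N(T)\le2C_A$ for all $T$.

The pairs $S_j$ of the third step therefore have bounded degree. A subsequence converges to a pair $S\neq0$, and along it $g_j\to[S]$ almost everywhere. Since $g_j\to f$ in measure, $f=[S]$. This proves Proposition 3.1 and case (A). $\square$

## 4. Proof of Theorem 1.1 in case (B)

Let $2<p<\infty$ and $2\le q<\infty$. Locally, $\pi$ belongs to the Besov space $B^{2/p}_{p,\,pq/2}$ when the sequence

$$\beta_k=e^{2k}\sup_{|v|\le e^{-k}}\|\pi(\cdot+v)-\pi\|_{L^p}^p$$

is in $\ell^{q/2}$. For $q=2$ this space is $W^{2/p,p}$.

**Proposition 4.1.** *A weakly holomorphic subbundle is locally in $B^{2/p}_{p,\,pq/2}$ if and only if it is locally in $W^{1,1}$ with $\nabla\pi\in L^{2,q}$.*

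In case (B), either $(s,p)=(1,2)$, or $p>2$ and $W^{s,p}_{\rm loc}\subset W^{2/p,p}_{\rm loc}$. So case (B) follows from the proposition with $q=2$, Lemma 2.2 and the Uhlenbeck–Yau theorem.

The "if" part follows from (2.1) and the standard inequality

$$|\pi(x)-\pi(y)|\le C|x-y|\big(\mathcal M|\nabla\pi|(x)+\mathcal M|\nabla\pi|(y)\big).$$

For the other part we work in a chart and a holomorphic frame, with the operator norm. The projections onto $\mathrm{Im}\,\pi$ for $h$ and for the flat metric are smooth functions of each other and of the base point. We may therefore take $h$ flat.

• **First step:** *cutting off large oscillations*

For a cube $Q$ of side $l(Q)$, let $\pi_Q$ be the mean of $\pi$ and $o(Q)$ the mean of $|\pi-\pi_Q|$. Put

$$\mathcal E(Q)=l(Q)^{3/2-2n}\iint_{Q\times Q}\frac{|\pi(y)-\pi(z)|^p}{|y-z|^{2n+3/2}} .$$

This quantity is scale invariant, and $o(Q)^p\le C\mathcal E(Q)$.

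**Lemma 4.2.** *Let $Q$ be a unit cube with $\mathcal E(Q)<\infty$. There is $\zeta\in W^{1,5/4}(Q)$, with $0\le\zeta\le1$, such that $|\pi-\pi_Q|\le1/4$ almost everywhere on $\{\zeta\ne0\}$ and*

$$|\{\zeta\ne1\}|+\|\nabla\zeta\|_{L^1}\le C\mathcal E(Q).$$

*Proof.* Summing over the dyadic subcubes $Q'$ of $Q$ and using Jensen's inequality gives

$$\sum l(Q')^{2n-3/2}\,o(Q')^p\le C\mathcal E(Q).$$

Call $Q'$ bad if $o(Q')>\eta\,l(Q')^{1/(4p)}$. Fix $\eta=\eta(n,p)$ small. Then telescoping gives $|\pi-\pi_Q|\le1/4$ at every Lebesgue point lying in no bad cube. Moreover,

$$\sum_{Q'\text{ bad}}l(Q')^{2n-5/4}\le C\mathcal E(Q).$$

For each bad $Q'$, take a standard cutoff equal to $1$ on $Q'$ and supported in $2Q'$. Let $1-\zeta$ be the supremum of these cutoffs. $\square$

• **Second step:** *a pointwise Lipschitz bound*

**Lemma 4.3.** *There is $\varepsilon_0>0$ with the following property. Let $x$ be a Lebesgue point of $\pi$, and let $Q_i$ be the cube of centre $x$ and side $2^{-i}\rho$. If $\mathcal E(Q_i)\le\varepsilon_02^{-3i/2}$ for all $i\ge0$, then the mean of $|\pi-\pi(x)|$ on $Q_i$ is at most $C2^{-i}$.*

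*Proof.* Rescale to $\rho=1$ and put $P=\pi(x)$. For small $\varepsilon_0$, telescoping gives $|\pi_{Q_i}-P|\le1/4$ for all $i$. Where $|\pi-P|\le1/2$, the space $\mathrm{Im}\,\pi$ is the graph of a map $f:\mathrm{Im}\,P\to\ker P$ with

$$|\pi-P|\le|f|\le2|\pi-P|.$$

Put $f=0$ elsewhere.

Rescale $Q_i$ to a unit cube and take $\zeta$ from Lemma 4.2. Apply Definition 2.1 to the products of $\zeta$ with test functions. We get $\bar\partial(\zeta f)=f\,\bar\partial\zeta$. Thus the Laplacian of $\zeta f$ is the divergence of a field of $L^1$ norm $\le C\mathcal E(Q_i)$. The gradient of the Newton kernel is locally integrable, so $\zeta f$ is within $C\mathcal E(Q_i)$ of a harmonic function in $L^1$. Returning to $Q_i$, we have a harmonic function $H_i$ with

$$\frac1{|Q_i|}\int_{Q_i}|f-H_i|\le C2^{-3i/2}.$$

Interior estimates give $|\nabla H_0|\le C$ on $Q_1$ and $|\nabla(H_{i+1}-H_i)|\le C2^{-i/2}$ on $Q_{i+2}$. Hence $|\nabla H_i|\le C$ on $Q_{i+1}$ for all $i$, and the mean oscillation of $f$ on $Q_i$ is $O(2^{-i})$.

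The mean of $|f|$ on $Q_i$ tends to $0$, so by telescoping it is also $O(2^{-i})$. Finally, the set where $|\pi-P|>1/2$ fills a proportion $O(2^{-3i/2})$ of $Q_i$, by Lemma 4.2. $\square$

• **Third step:** *the size of the exceptional sets*

For $\rho=e^{-k}$, define on a slightly smaller open set

$$\Theta_k(y)=\int_{|v|\le\sqrt{2n}\,\rho}\frac{|\pi(y+v)-\pi(y)|^p}{|v|^{2n+3/2}}\,dv,\qquad U_k=\{\mathcal M\Theta_k>\varepsilon_0e^{3k/2}\}.$$

The maximal function is taken over centred cubes. Its weak $(1,1)$ inequality gives

$$e^{2k}|U_k|\le C\sum_{j\ge k-k_0}e^{-(j-k)/2}\beta_j$$

for a fixed $k_0$. The right side is in $\ell^{q/2}$.

At Lebesgue points outside $U_k$, Lemma 4.3 applies with $\rho=e^{-k}$. Since $\pi$ is bounded, the function

$$\pi^\sharp(x)=\sup_{Q\text{ centred at }x}\ \frac1{l(Q)\,|Q|}\int_Q|\pi-\pi(x)|$$

is at most $Ce^k$ at these points. So $\pi^\sharp\in L^{2,q}_{\rm loc}$. The gradients of the standard mollifications of $\pi$ are bounded pointwise by $C\pi^\sharp$. Hence $\pi\in W^{1,1}_{\rm loc}$ and $|\nabla\pi|\le C\pi^\sharp$. This proves Proposition 4.1. $\square$

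**Remark 4.4.** Let $n\ge2$ and $2<p<\infty$. Proposition 4.1 and Theorems 1.1 and 1.2 also settle the critical Besov scale. Weakly holomorphic subbundles in $B^{2/p}_{p,b}$ are coherent on all complex $n$-folds if and only if $b\le p$. They are coherent on all projective $n$-folds if and only if $b\le3p/2$.

## 5. Proof of Theorem 1.2

The subbundle will be spanned by $(1,F)$, where $F$ is a transcendental entire function on $\mathbb C^2$ built one monomial at a time. Let $W$ be either $\mathbb P^1$ or the unit disc, with the spherical measure, and put $\gamma=q/2$.

• **First step:** *adding one monomial*

Let $|F|_z=|\partial_zF|(1+|z|^2)/(1+|F|^2)$ and $\theta(t)=\max(1-|t|,0)$. Define

$$\nu^z_k(F)=\int_{\mathbb P^1\times W}|F|_z^2\;\theta(\log|F|_z-k),\qquad k\in\mathbb Z,$$

and define $\nu^w(F)$ in the same way from the derivative in $w$. Since $w_k(|F|_z)\le C\sum_{j\ge k}e^{2(k-j)}\nu_j^z$, bounds for $\nu^z$ and $\nu^w$ in $\ell^\gamma$ give a bound for $dF$ in $L^{2,q}$.

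Associate with a level $t$ the vector $(\theta(t-k))_k$. It has norm $1$ in $\ell^1$ and is Lipschitz in $t$. By (2.4), $\nu^z(F)$ is obtained by summing these vectors over the roots of $F(\cdot,w)=c$ and integrating over $(w,c)$.

Let $F$ be a polynomial of degree $a\ge1$ in $z$, with leading coefficient $\alpha w^{b'}$, and of degree $d\ge1$ in $w$. Put

$$F_\varepsilon=F+\varepsilon z^{a+1}w^b,\qquad\kappa=b+(a+2)(b'-b).$$

Assume that $\kappa\ne0$, and that $b<d$ if $W=\mathbb P^1$. We claim that, as $\varepsilon\to0^+$,

$$\nu^w(F_\varepsilon)\to\nu^w(F)\ \text{ in }\ell^1,\qquad\|\nu^z(F_\varepsilon)\|_\gamma^\gamma\le\|\nu^z(F)\|_\gamma^\gamma+C|\kappa|^{1-\gamma}+o(1).\tag{5.1}$$

For almost every $(z,c)$, the roots in $W$ of $F_\varepsilon(z,\cdot)=c$ converge, with their levels, to those of $F(z,\cdot)=c$. Dominated convergence gives the first assertion.

For almost every $(w,c)$, exactly $a$ roots of $F_\varepsilon(\cdot,w)=c$ converge, with their levels, to those of $F(\cdot,w)=c$. The last root satisfies

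$$z_\varepsilon\sim-\alpha w^{b'-b}/\varepsilon,\qquad\partial_zF_\varepsilon(z_\varepsilon,w)\sim\varepsilon w^bz_\varepsilon^a .$$

Its level is

$$\log\big(|\alpha|^{a+2}\varepsilon^{-a-1}\big)+\kappa\log|w|-\log(1+|c|^2)+o(1).$$

The distribution of $\log|w|$ has a bounded density. Hence $\nu^z(F_\varepsilon)=\nu^z(F)+\mu_\varepsilon+o(1)$ in $\ell^1$, where $\|\mu_\varepsilon\|_1\le1$, $\|\mu_\varepsilon\|_\infty\le C/|\kappa|$, and each coordinate of $\mu_\varepsilon$ tends to $0$. This proves (5.1).

• **Second step:** *iteration*

Let $W=\mathbb P^1$ and $q>3$. Start from $z^3+w^3$ and apply the first step alternately in the two variables. At each stage choose $b\in\{0,d-1\}$ with $|b-b'|\ge(d-1)/2$. Both leading coefficients remain monomials, and $|\kappa|\ge a(d-1)/2$. At the $j$-th stage we thus have $|\kappa_j|\ge j^2/C$, so

$$\sum_j|\kappa_j|^{1-\gamma}\le C\sum_jj^{2-q}<\infty .$$

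If $W$ is the disc and $q>2$, use only steps in the variable $z$, with $b$ so large that $|\kappa_j|\ge2^j$. The sum is again finite.

In both cases, choose the $\varepsilon_j>0$ so small that the errors in (5.1) are summable and the polynomials converge locally uniformly on $\mathbb C^2$. Call the limit $F$.

Each polynomial is a $W^{1,2}$ map $\mathbb P^1\times W\to\mathbb P^1$. By (5.1), their differentials are bounded in $L^{2,q}$, hence in $L^t$ for all $t<2$. Therefore $F\in W^{1,t}$ for $t<2$, and $dF\in L^{2,q}$ by Fatou's lemma. As $F$ is holomorphic on $\mathbb C^2$, the projection $\pi$ onto the span of $(1,F)$ solves (1.1).

For almost every $w$, the entire function $F(\cdot,w)$ is transcendental. So $F$ is meromorphic near no point of $\{\infty\}\times W$, and $\pi$ is coherent near no such point. Adding inactive variables gives 1). In the case of the disc, restricting further to a ball about such a point gives 2).

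The example in 1) is bounded and lies in $W^{1,t}$ for every $t<2$. Hence

$$\|\pi(\cdot+v)-\pi\|_{L^p}\le C|v|^{\min(1,\,t/p)},$$

and $\pi\in W^{s,p}$ whenever $sp<2$. This proves 3) for $n\ge2$. For $n=1$, restrict to $\mathbb P^1\times\{w\}$ for almost any $w$. $\square$
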